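\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uhp}{\mathfrak{H}}
\newcommand{\Zpb}{\breve{\mathbb{Z}}_p}
\newcommand{\rhom}{\bar{\rho}_{\mathfrak{m}}}
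\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Torsion vanishing for Hilbert modular varieties]{A short proof of torsion vanishing for Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caraiani and Tamiozzo proved that, for odd $\ell$, the mod $\ell$ cohomology of a Hilbert modular variety lives in the middle degree once it is localised at a maximal ideal whose Galois representation has non-solvable image. They also bounded the degrees which occur for any non-Eisenstein ideal. We give a short proof of both theorems. At a prime $\p$ above a totally split prime $p$, the Hecke operator $S_\p^{-1}T_\p^2-(p+1)^2$ is zero on the $\p$-supersingular divisor, because a supersingular $p$-divisible group of height two has only one subgroup of order $p$. Artin vanishing controls the complement of these divisors. The argument uses no perfectoid spaces, Igusa varieties, auxiliary Shimura varieties or Langlands correspondences.
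\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of results}\label{ss:results}

The cohomology of a Hilbert modular variety with complex coefficients is Eisenstein outside the middle degree. The same is expected with torsion coefficients, as a case of a conjecture on locally symmetric spaces; see \cite[Conjecture B]{CG}. This paper gives an elementary proof of the theorems of Caraiani and Tamiozzo \cite{CT} in this direction.

Let $F$ be a totally real field of degree $g$ and let $G=\mathrm{Res}_{F/\Q}\GL_2$. A neat compact open subgroup $K\subset G(\A_f)$ defines the $g$-dimensional Hilbert modular variety
\[
X_K=G(\Q)\backslash(\C\smallsetminus\R)^g\times G(\A_f)/K.
\]
Fix a prime $\ell$ and a finite set $S$ of places of $F$, containing those above $\ell\infty$, such that $K=K_S\times\prod_{v\notin S}\GL_2(\cO_v)$. The Hecke algebra $\T=\Z[T_v,S_v^{\pm1}:v\notin S]$ acts on $H^i(X_K,\F_\ell)$ and $H^i_c(X_K,\F_\ell)$.

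Throughout, $\m\subset\T$ is a maximal ideal, with an embedding $\T/\m\hookrightarrow\bar\F_\ell$, which has an \emph{attached Galois representation}. By this we mean a continuous semisimple representation $\rhom:\Gamma_F\to\GL_2(\bar\F_\ell)$ such that, for almost all $v$, it is unramified at $v$ and
\begin{equation}\label{eq:attached}
\det\bigl(t-\rhom(\Frob_v)\bigr)=t^2-T_vt+q_vS_v \pmod{\m}.
\end{equation}
Here $q_v$ is the size of the residue field at $v$. The ideal $\m$ is \emph{non-Eisenstein} if $\rhom$ is irreducible.

\begin{theorem}\label{thm:A} (see Corollary~\ref{cor:A})
Suppose that $\ell>2$ and that $\rhom$ has non-solvable image. Then $H^i_c(X_K,\F_\ell)_\m\to H^i(X_K,\F_\ell)_\m$ is an isomorphism for all $i$, and both groups are zero for $i\neq g$.
\end{theorem}

Let $p\neq\ell$ split completely in $F$. One calls $\rhom$ \emph{generic} at a prime $\p\mid p$ if it is unramified there and the ratio of the eigenvalues of $\rhom(\Frob_\p)$ is not $p^{\pm1}$. Write $\delta_p(\m)$ for the number of $\p\mid p$ at which this fails.

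\begin{theorem}\label{thm:B} (see Corollary~\ref{cor:B})
Suppose that $\m$ is non-Eisenstein and that $p\neq\ell$ splits completely in $F$. Then $H^i_c(X_K,\F_\ell)_\m\to H^i(X_K,\F_\ell)_\m$ is an isomorphism for all $i$, and both groups are zero for $|i-g|>\delta_p(\m)$.
\end{theorem}

\begin{rem}\leavevmode
\begin{enumerate}
\item Theorem~\ref{thm:A} is \cite[Theorem 7.1.1]{CT}. Theorem~\ref{thm:B} is \cite[Theorem 7.1.6]{CT}, where it is also assumed that $\ell$ and $p$ are odd and that $K$ is hyperspecial at $p$. Earlier, Dimitrov \cite{Dim05,Dim09} had proved vanishing under a large image hypothesis, for level prime to $\ell$ and $\ell$ large relative to the weight.
\item For $\ell>2$, Caraiani and Tamiozzo deduce from \cite{Sch} that every maximal ideal in the support of the cohomology has an attached Galois representation \cite[Theorem 2.2.1]{CT}. The hypotheses of their theorems are conditions on this representation, so the statements above contain theirs. We use only the defining property \eqref{eq:attached}, and no result of \cite{CT} enters our proofs.
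\item We do not treat the quaternionic variants in \cite{CT}, nor the application to the $p$-adic Langlands correspondence given there.
\end{enumerate}
\end{rem}

Both theorems come from a statement in which no Galois representation appears. Let $\Sigma_p$ be the set of primes of $F$ above $p$, and put
\[
D_\p=S_\p^{-1}T_\p^2-(p+1)^2,\qquad D_\Sigma=\prod_{\p\in\Sigma}D_\p\quad\text{for }\Sigma\subset\Sigma_p.
\]

\begin{theorem}\label{thm:C} (see \S~\ref{ss:proofC})
Let $p$ be an odd prime which splits completely in $F$, with $K=K^p\times\GL_2(\cO_F\otimes\Z_p)$. Let $\Lambda=\Z/n\Z$ with $p\nmid n$, and let $\Sigma\subset\Sigma_p$. For $0\leq i<|\Sigma|$, the operator $D_\Sigma^{\,i+1}$ annihilates $H^i(X_K,\Lambda)$ and $H^{2g-i}_c(X_K,\Lambda)$.
\end{theorem}

\subsection{The method of proof}

The idea is already visible for a modular curve modulo $p$. A supersingular elliptic curve has exactly one subgroup of order $p$. So if we start at a supersingular point and follow the correspondence $T_p$ and then its transpose $S_p^{-1}T_p$, we return to the same point, with multiplicity $(p+1)^2$. Thus $D_p$ is zero on the cohomology of the supersingular locus. The complement of that locus in the compactified curve is affine, so $H^0$ of the curve injects into $H^0$ of the supersingular locus. Hence $D_p$ kills $H^0$.

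For general $F$ and totally split $p$, the non-ordinary locus is a union of $g$ divisors $Z_\p$. The same count of subgroups shows that $D_\p$ is zero on the cohomology of any union of strata inside $Z_\p$. Applying the operators $D_\p$ one after another, we move an arbitrary class off each divisor in turn. The result comes from the ordinary locus, and below degree $g$ it is zero by Artin vanishing. Using only the divisors indexed by $\Sigma$ gives Theorem~\ref{thm:C} in general. Finally, for almost all $p$, the condition $D_\p\notin\m$ says exactly that $\rhom$ is generic at $\p$.

The use of a generic auxiliary prime is due to Boyer \cite{Boy} and Caraiani--Scholze \cite{CS17,CS24}. Applying Artin vanishing to Newton strata is also an idea from \cite{Boy}, and Proposition~\ref{prop:artin} below follows \cite[\S~7.2]{CT}. What we replace is the main part of \cite{CT}, which shows that the small strata contribute nothing. There this is done by passing to unitary Shimura varieties, comparing their Igusa varieties by means of the work of Tian--Xiao, studying the Hodge--Tate period map, lifting to characteristic zero, and invoking the Jacquet--Langlands correspondence and local-global compatibility. Here it is done by Lemma~\ref{lem:corr} and Proposition~\ref{prop:key}. The saving comes from letting the Hecke operators at $p$ act on the strata; in \cite{CT} they are left out of the Hecke algebra.

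That the Hecke action at $p$ alone should eliminate the non-ordinary locus is an idea of Koshikawa \cite{Kos}, who carried it out for unitary groups with the theory of Fargues--Scholze. Hamann--Lee \cite{HL} developed this method further, and cover Hilbert modular varieties under a stronger genericity condition. Yang--Zhu \cite{YZ} treat the generic part of the cohomology in abelian type, using Igusa stacks and the unipotent categorical local Langlands correspondence. The result closest in form to Theorem~\ref{thm:C} is that of A'Campo--Hevesi--Thorne--Whitmore \cite[\S~2]{AHTW}. By Koshikawa's method, they show that an integer multiple of the analogue of $D_{\Sigma_p}$ is nilpotent below the middle degree for quasi-split unitary groups. These works reach groups for which we make no claim. Our argument relies on the finite flatness of the Hecke correspondence at a prime of degree one.

The operator $D_\p$ is the one familiar from Ribet's level raising \cite{Rib}, and its vanishing on supersingular points of modular curves is a form of the Eichler--Shimura congruence. To our knowledge it has not been observed before that this identity suffices for Theorems~\ref{thm:A} and~\ref{thm:B}. Our geometric inputs are the Borel--Serre boundary sequence, the classical facts on Hilbert moduli schemes listed in \S~\ref{ss:models}, and standard \'etale cohomology.

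\subsection{Notation}

We write $\Gamma_L$ for the absolute Galois group of a number field $L\subset\bar\Q$, and $\tilde F$ for the normal closure of $F$ over $\Q$. Frobenius elements are geometric. Thus the mod $\ell$ cyclotomic character $\chi$ satisfies $\chi(\Frob_v)=q_v^{-1}$. For a finite place $v$ of $F$, we let $\cO_v$ be the completed local ring and $\varpi_v$ a uniformiser. The principal congruence subgroup of level $N$ in $\GL_2(\hat\cO_F)$ is $K(N)$. We identify the singular and \'etale cohomology of a complex variety with finite coefficients.

\section{Hecke operators and Galois representations}

This section takes place over $\C$. We fix conventions, check that $\rhom$ is odd, and show that the boundary only contributes Eisenstein ideals.

\subsection{Hecke correspondences}

\subsubsection{}\label{sss:cover}
Let $\uhp$ be the upper half plane and $G(\Q)^+\subset\GL_2(F)$ the subgroup of matrices with totally positive determinant. Then $X_K=G(\Q)^+\backslash\uhp^g\times G(\A_f)/K$; we write $[z,x]$ for its points. If $K'\subset K$ is open and normal, then $X_{K'}\to X_K$ is a Galois covering with group $K/K'(K\cap F^\times)$.

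\subsubsection{}\label{sss:hecke}
A double coset $\coprod\gamma K$ acts on cohomology by pullback along the multivalued map $[z,x]\mapsto\sum_\gamma[z,x\gamma]$. If $K=K^v\times\GL_2(\cO_v)$, then $T_v$ and $S_v$ are the double cosets of $\smat{1}{0}{0}{\varpi_v}$ and $\smat{\varpi_v}{0}{0}{\varpi_v}$. Let $K_0(v)\subset K$ consist of the elements which are upper triangular modulo $v$. We have two coverings of degree $q_v+1$,
\[
\pi_1,\pi_2:X_{K_0(v)}\to X_K,\qquad \pi_1[z,x]=[z,x],\quad \pi_2[z,x]=\left[z,x\smat{1}{0}{0}{\varpi_v}\right].
\]
Then $T_v=\pi_{1*}\pi_2^*$. The transpose $\pi_{2*}\pi_1^*$ is given by the inverse double coset, so it equals $S_v^{-1}T_v$. For $v=\p$ with $q_\p=p$ we obtain
\begin{equation}\label{eq:D}
D_\p=\pi_{2*}\pi_1^*\pi_{1*}\pi_2^*-(p+1)^2.
\end{equation}
Pullback and transfer are adjoint under the Poincar\'e pairing between $H^i$ and $H^{2g-i}_c$. Hence $D_\p$ is self-adjoint.

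\begin{lem}\label{lem:odd}
If $H^*(X_K,\F_\ell)_\m\neq0$, then $\det\rhom(c)=-1$ for every complex conjugation $c\in\Gamma_F$.
\end{lem}

\begin{proof}
The centre $\A_{F,f}^\times$ of $G(\A_f)$ acts on $X_K$ through $\A_{F,f}^\times/F^\times(K\cap\A_{F,f}^\times)$. The class field $F_0$ of this group is totally real. If $v\notin S$ splits completely in $F_0$, then $S_v$ acts as the identity, so $S_v-1\in\m$. By \eqref{eq:attached} and Chebotarev's theorem, $\det\rhom=\chi^{-1}$ on $\Gamma_{F_0}$. This group contains $c$.
\end{proof}

\subsection{The boundary}

The next lemma is well known; compare \cite[Lemma 2.3.1]{CT}. We prove it by a direct computation at the cusps.

\begin{lem}\label{lem:boundary}
If $\m$ is non-Eisenstein, then $H^i_c(X_K,\F_\ell)_\m\to H^i(X_K,\F_\ell)_\m$ is an isomorphism for all $i$.
\end{lem}

\begin{proof}
Let $B^+\subset G(\Q)^+$ be the upper triangular subgroup and put $\partial=B^+\backslash\uhp^g\times G(\A_f)/K$. Hecke operators act on its cohomology by the recipe of \S~\ref{sss:hecke}. The Borel--Serre compactification gives a $\T$-equivariant exact sequence \cite[\S\S~1--2]{Har}
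\[
\cdots\to H^i_c(X_K,\F_\ell)\to H^i(X_K,\F_\ell)\to H^i(\partial,\F_\ell)\to\cdots.
\]
So we must show that $H^*(\partial,\F_\ell)_\m=0$.

Let $x$ run through representatives of the finite set $B^+\backslash G(\A_f)/K$. Then $\partial=\coprod_x\Pi_x\backslash\uhp^g$, where $\Pi_x$ is the group of transformations $z\mapsto uz+b$ induced by $B^+\cap xKx^{-1}$. This group acts freely. It is an extension of a group $E_x$ of totally positive units by a lattice of translations $M_x\subset F$. Choose an integer $N$, divisible by $\ell$ and by the finite places in $S$, such that for each $x$
\[
x_w\in\GL_2(\cO_w)\ \text{ for }w\nmid N,\qquad K(N)\subset xKx^{-1},\qquad N\cO_F\cdot M_x\subset\ell M_x.
\]
The first two conditions give $N\cO_F\subset M_x\subset\cO_F[1/N]$.

Let $v\nmid N$ split completely in the narrow ray class field $F_N$ of modulus $N$. Thus $v=(\nu)$ with $\nu$ totally positive and $\nu\equiv1\pmod N$; in particular $q_v\equiv1\pmod\ell$. Multiplication by $\nu$ preserves $M_x$ and is the identity on $M_x/\ell M_x$. Choose representatives $R\subset N\cO_F$ for $\cO_F/v$. They also represent $M_x/\nu M_x$. Consider the elements
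\[
\gamma=\smat{\nu}{0}{0}{\nu},\qquad \gamma=\smat{1}{0}{0}{\nu},\qquad \gamma=\smat{\nu}{b}{0}{1}\quad(b\in R)
\]
of $B^+$. The $v$-component $\gamma_v$ of the first defines $S_v$, and those of the others represent the cosets in $T_v$. The components away from $v$ lie in $K(N)\subset xKx^{-1}$. Multiplying $x$ on the right by an element of $K$, we may assume $x_v=1$, and then $[z,x\gamma_v]=[\gamma^{-1}z,x]$. So $S_v$ is the identity, and $T_v$ acts on $\Pi_x\backslash\uhp^g$ by
\[
[z]\mapsto[\nu z]+\sum_{b\in R}[(z-b)/\nu].
\]

Conjugation by $\smat{\nu}{0}{0}{1}$ maps $B^+\cap xKx^{-1}$ into itself, as one sees separately at $v$ and away from $v$. It induces the identity on $E_x$ and multiplication by $\nu$ on $M_x$. Therefore $f[z]=[\nu z]$ is a self-covering of $\Pi_x\backslash\uhp^g$ of degree $q_v$, whose fibre over $[z]$ consists of the points $[(z-b)/\nu]$. It follows that $T_v=f^*+f_*$, and that $f_*f^*=q_v=1$ on cohomology with coefficients in $\F_\ell$. Moreover $f^*$ is unipotent, since it is the identity on the $E_2$-page of the spectral sequence
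\[
H^a\Bigl(E_x,\textstyle\bigwedge^b\Hom(M_x,\F_\ell)\Bigr)\Longrightarrow H^{a+b}(\Pi_x,\F_\ell).
\]
Hence $T_v-2=(f^*)^{-1}(f^*-1)^2$ is nilpotent.

Suppose that $H^*(\partial,\F_\ell)_\m\neq0$. Then $\m$ contains $T_v-2$ and $S_v-1$ for all $v$ as above. By \eqref{eq:attached} and Chebotarev's theorem, every element of $\rhom(\Gamma_{F_N})$ is unipotent. This finite $\ell$-group has a non-zero space of fixed vectors, in which the abelian group $\Gal(F_N/F)$ has an eigenvector. So $\rhom$ is reducible.
\end{proof}

\section{Integral models at a split prime}\label{sec:models}

In this section $p$ is an odd prime which splits completely in $F$. We take $K=K(N)$, where $N\geq3$ is prime to $p$ and $K(N)$ is neat and sufficiently small in the sense of \cite[\S~2.2]{DiaKS}. Every integer prime to $p$ divides such an $N$. Let $\Zpb$ be the ring of Witt vectors of $\bar\F_p$, and fix an embedding $\Zpb\hookrightarrow\C$. Calligraphic letters $\cX,\cY$ denote schemes over $\Zpb$, and the corresponding roman letters denote their special fibres. We put $\Lambda=\Z/n\Z$ with $p\nmid n$.

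\subsection{Recollections}\label{ss:models}

We use the following classical facts. Accounts in the present adelic language are \cite[\S\S~2.2--2.4]{DiaKS} and \cite[\S\S~2--3]{DiaC}; for $F=\Q$ see \cite{KM}.

\subsubsection{Moduli \cite{Rap}}\label{sss:moduli}
There is a smooth $\Zpb$-scheme $\tilde\cX$ of relative dimension $g$ classifying tuples $\underline A=(A,\iota,\lambda,\eta)$. Here $A$ is an abelian scheme of dimension $g$, $\iota$ is an action of $\cO_F$ for which the Lie algebra is locally free of rank one, $\lambda$ is an $\cO_F$-linear prime-to-$p$ quasi-polarisation, and $\eta$ is a level $N$ structure. The group $\Delta=\cO_{F,(p)}^{\times,+}/(K\cap F^\times)^2$ acts freely on $\tilde\cX$ by rescaling $\lambda$. Each connected component is quasi-projective and has finite stabiliser. The quotient $\cX=\tilde\cX/\Delta$ is smooth and quasi-projective, and $\cX(\C)=X_K$. As $p$ splits completely, $A[p^\infty]=\prod_{\p\mid p}A[\p^\infty]$, and each factor has dimension one and height two.

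\subsubsection{Partial Hasse invariants \cite{GO,Gor}}\label{sss:hasse}
On $\tilde X$, the first de Rham cohomology of the universal abelian scheme is a sum of rank two bundles $\cH_\p$. The Hodge filtration and the polarisation give exact sequences
\[
0\to\omega_\p\to\cH_\p\to\omega_\p^{-1}\to0,
\]
with $\omega_\p$ a line bundle. Verschiebung induces a surjection $V:\cH_\p\to\omega_\p^{p}$, whose restriction to $\omega_\p$ is a section $h_\p$ of $\omega_\p^{p-1}$. The zero locus $\tilde Z_\p$ of $h_\p$ consists of the points where $A[\p^\infty]$ is connected. For $J\subset\Sigma_p$, the intersection $\tilde Z_J=\bigcap_{\p\in J}\tilde Z_\p$ is smooth of pure dimension $g-|J|$. These loci are stable under $\Delta$, and we write $Z_\p,Z_J\subset X$ for their quotients.

\subsubsection{Compactifications \cite{Rap,Chai}}\label{sss:comp}
Each component of $\tilde\cX$ is the complement of a relative normal crossings divisor in a smooth proper $\Zpb$-scheme. There is also the minimal compactification $\tilde\cX^*$. Its components are projective, and a power of $\omega=\bigotimes_\p\omega_\p$ extends to an ample line bundle on each of them. A power of the Hasse invariant $\prod_\p h_\p$ extends to $\tilde X^*$ and vanishes at no cusp. The action of $\Delta$ extends, and $\cX^*=\tilde\cX^*/\Delta$ is a projective compactification of $\cX$.

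\subsubsection{Iwahori level \cite{Pap}}\label{sss:iwahori}
Fix $\p\mid p$, and choose $\varpi_\p$ to be a totally positive element of $F$ which is a unit at the other primes above $p$. There is a scheme $\tilde\cY_\p$ classifying triples $(\underline A_1,\underline A_2,\psi)$. Here $\psi:A_1\to A_2$ is an $\cO_F$-linear isogeny of degree $p$ with kernel in $A_1[\p]$, which respects the level structures and satisfies $\psi^\vee\lambda_2\psi=\varpi_\p\lambda_1$. This scheme is a flat local complete intersection over $\Zpb$ of relative dimension $g$, and both forgetful maps to $\tilde\cX$ are projective. Dividing by $\Delta$ gives maps $\pi_1,\pi_2:\cY_\p\to\cX$, which on complex points are those of \S~\ref{sss:hecke}.

\subsection{The special fibre and its strata}

\begin{lem}\label{lem:special}
The pullback maps $H^i(X,\Lambda)\leftarrow H^i(\cX,\Lambda)\to H^i(X_K,\Lambda)$ are isomorphisms.
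\end{lem}

\begin{proof}
For the complement of a relative normal crossings divisor in a smooth proper scheme, the higher direct images of $\Lambda$ on the base are locally constant and commute with base change \cite[Th.\ finitude, Appendice]{SGA45}. As $\Zpb$ is strictly henselian, this proves the analogous statement for each component of $\tilde\cX$. Each component of $\cX$ is the quotient of such a component by a finite group acting freely, so the Hochschild--Serre spectral sequence gives the lemma.
\end{proof}

For $J\subset\Sigma_p$ put
\[
W_J=Z_J\smallsetminus\bigcup_{\q\notin J}Z_\q,
\]
where $Z_\emptyset=X$. These strata partition $X$, and $W_J$ is smooth of pure dimension $g-|J|$. The ordinary locus is $W_\emptyset=X\smallsetminus Z$, with $Z=\bigcup_\p Z_\p$.

\begin{lem}\label{lem:affine}\leavevmode
\begin{enumerate}
\item The subset $Z$ is closed in $X^*$, and $W^*=X^*\smallsetminus Z$ is affine.
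\item If $J\neq\emptyset$, then $Z_J$ is projective and $W_J$ is affine.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient of an affine scheme by a finite group is affine, so we may work on a component of $\tilde X^*$. On a projective scheme, the locus where a section of an ample line bundle is non-zero is affine. Applied to a power of the Hasse invariant, this gives (1), and hence the projectivity of $Z_J$.

On $\tilde Z_\p$ the surjection $V$ kills $\omega_\p$, so it induces an isomorphism $\omega_\p^{-1}\simeq\omega_\p^p$. Thus $\omega_\p^{p+1}$ is trivial there, as in the case of elliptic curves \cite{Ser}. It follows that on $\tilde Z_J$ the product $\prod_{\q\notin J}h_\q^{p+1}$ is a section of the ample bundle $\omega^{p^2-1}$. It is non-zero exactly above $W_J$.
\end{proof}

\subsection{The correspondence at $\p$}

\begin{lem}\label{lem:corr}
The maps $\pi_1,\pi_2:\cY_\p\to\cX$ have the following properties.
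\begin{enumerate}
\item They are finite and flat of degree $p+1$.
\item For every $\q\mid p$, the sets $\pi_1^{-1}(Z_\q)$ and $\pi_2^{-1}(Z_\q)$ are equal.
\item The fibre of $\pi_1$ over a geometric point of $Z_\p$ has exactly one point.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Delta$ acts freely on $\tilde\cX$, we may argue with $\tilde\cY_\p$ and $\tilde\cX$. Over an algebraically closed field $\kappa$, a triple $(\underline A_1,\underline A_2,\psi)$ is determined by $\underline A_1$ and $\ker\psi\subset A_1[\p]$. It is also determined by $\underline A_2$ and $\psi(A_1[\p])\subset A_2[\p]$, because $A_2/\psi(A_1[\p])=\p^{-1}\otimes_{\cO_F}A_1$. Both subgroup schemes have order $p$.

We count the subgroup schemes of order $p$ in $A[\p^\infty]$. In characteristic zero there are $p+1$. In characteristic $p$ there are two if $A[\p^\infty]\simeq\mu_{p^\infty}\times\Q_p/\Z_p$. Otherwise $A[\p^\infty]$ is connected, hence isomorphic to $\Spf\kappa[[t]]$ as a formal scheme. Then there is just one, the kernel of Frobenius, since $(t^p)$ is the only ideal of colength $p$.

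So the projective maps $\pi_1,\pi_2$ are quasi-finite, hence finite. Their source is Cohen--Macaulay, their target is regular, and both are flat over $\Zpb$ of pure relative dimension $g$. Therefore they are flat, and their degree can be read off over $\C$. This proves (1), and the count above then gives (3). Assertion (2) holds because connectedness of $A[\q^\infty]$ is invariant under $\cO_F$-linear isogenies.
\end{proof}

\section{The Hecke action below the middle degree}

We now prove Theorem~\ref{thm:C}. The assumptions and notation of \S~\ref{sec:models} remain in force until \S~\ref{sss:general}.

\subsection{The action of $D_\p$ on unions of strata}

\subsubsection{Traces}\label{sss:trace}
Let $\pi$ be a finite flat morphism of noetherian schemes, of constant degree $d$. For each \'etale sheaf of abelian groups $\mathcal F$ on the target there is a trace map $\pi_*\pi^*\mathcal F\to\mathcal F$. It is functorial in $\mathcal F$, commutes with base change, and is the sum over the fibres when $\pi$ is \'etale. Its composite with $\mathcal F\to\pi_*\pi^*\mathcal F$ is multiplication by $d$ \cite[XVII, Th\'eor\`eme 6.2.3]{SGA4}. We write $\pi_*$ also for the induced map on cohomology, so that $\pi_*\pi^*=d$.

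By Lemma~\ref{lem:corr}(1), the formula \eqref{eq:D} defines an operator $D_\p$ on each of the three groups in Lemma~\ref{lem:special}. As traces commute with base change, the isomorphisms of that lemma commute with $D_\p$.

\subsubsection{}\label{sss:strata-action}
Let $W\subset X$ be a locally closed union of strata, and let $\Lambda_W$ be the constant sheaf on $W$ extended by zero to $X$. By Lemma~\ref{lem:corr}(2), the set $W$ has the same inverse image $W'\subset Y_\p$ under $\pi_1$ and $\pi_2$. Thus $\pi_1^*\Lambda_W=\Lambda_{W'}=\pi_2^*\Lambda_W$, and for $a=1,2$ we have maps
\[
\pi_a^*:H^i(X,\Lambda_W)\to H^i(Y_\p,\Lambda_{W'}),\qquad
\pi_{a*}:H^i(Y_\p,\Lambda_{W'})\to H^i(X,\Lambda_W)
\]
with $\pi_{a*}\pi_a^*=p+1$. So \eqref{eq:D} defines an operator $D_\p$ on $H^i(X,\Lambda_W)$ as well. If $U\subset W$ is a union of strata which is open in $W$, then the sequence
\begin{equation}\label{eq:excision}
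H^i(X,\Lambda_U)\to H^i(X,\Lambda_W)\to H^i(X,\Lambda_{W\smallsetminus U})
\end{equation}
is exact. Its maps commute with $D_\p$, because pullback and trace are functorial in the sheaf.

\begin{prop}\label{prop:key}
If $W\subset Z_\p$, then $D_\p=0$ on $H^*(X,\Lambda_W)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:corr}(3), the map of sheaves $\Lambda_W\to\pi_{1*}\Lambda_{W'}$ is bijective on stalks. As $\pi_1$ is finite, it follows that $\pi_1^*$ is an isomorphism on cohomology. The relation $\pi_{1*}\pi_1^*=p+1$ therefore implies $\pi_1^*\pi_{1*}=p+1$. Hence
\[
\pi_{2*}\pi_1^*\pi_{1*}\pi_2^*=(p+1)\,\pi_{2*}\pi_2^*=(p+1)^2.\qedhere
\]
\end{proof}

\subsection{Artin vanishing on the strata}

Artin's theorem says that a torsion \'etale sheaf on an affine variety of dimension $d$ over an algebraically closed field has no cohomology above degree $d$ \cite[XIV, Corollaire 3.2]{SGA4}. We omit Tate twists.

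\begin{prop}\label{prop:artin}
We have $H^i(X,\Lambda_{W_J})=0$ for $i<g-|J|$.
\end{prop}

\begin{proof}
Put $d=g-|J|$. If $J\neq\emptyset$, then $W_J$ is open in the projective variety $Z_J$, so the group in question is $H^i_c(W_J,\Lambda)$. This is Poincar\'e dual to $H^{2d-i}(W_J,\Lambda)$, which is zero for $i<d$ because $W_J$ is affine.

For $J=\emptyset$, consider the open immersions $j:X\to X^*$ and $j':W_\emptyset\to W^*$. The complex $Rj_*\Lambda_{W_\emptyset}$ restricts to $Rj'_*\Lambda$ on $W^*$. Its stalks on the complement $Z$ are zero, since $Z\subset X$. As $X^*$ is proper, we get
\[
H^i(X,\Lambda_{W_\emptyset})=H^i(X^*,Rj_*\Lambda_{W_\emptyset})=H^i_c(W^*,Rj'_*\Lambda).
\]
Since $W_\emptyset$ is smooth, Verdier duality identifies the dual of the last group with $H^{2g-i}(W^*,j'_!\Lambda)$. This is zero for $i<g$ because $W^*$ is affine.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}\label{ss:proofC}

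\subsubsection{Step 1: principal level}
Write $\Sigma=\{\p_1,\dots,\p_r\}$, and put
\[
U_0=X,\qquad U_a=U_{a-1}\smallsetminus Z_{\p_a}\quad(1\leq a\leq r).
\]
The set $U_{a-1}\smallsetminus U_a$ is contained in $Z_{\p_a}$. By Proposition~\ref{prop:key} and \eqref{eq:excision}, the operator $D_{\p_a}$ maps $H^i(X,\Lambda_{U_{a-1}})$ into the image of $H^i(X,\Lambda_{U_a})$. It also commutes with the map $H^i(X,\Lambda_{U_{a-1}})\to H^i(X,\Lambda)$. By induction on $a$ we obtain
\[
D_{\p_r}\cdots D_{\p_1}H^i(X,\Lambda)\subset\mathrm{im}\bigl(H^i(X,\Lambda_{U_r})\to H^i(X,\Lambda)\bigr).
\]

The open set $U_r$ is the union of the strata $W_J$ with $J\cap\Sigma=\emptyset$. Ordering them by increasing $|J|$ exhibits $\Lambda_{U_r}$ as a successive extension of the sheaves $\Lambda_{W_J}$. Each such $J$ has $g-|J|\geq r$, so Proposition~\ref{prop:artin} gives $H^i(X,\Lambda_{U_r})=0$ for $i<r$. In view of \S~\ref{sss:trace}, we conclude that $D_\Sigma$ annihilates $H^i(X_{K(N)},\Lambda)$ for $i<|\Sigma|$.

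\subsubsection{Step 2: general level}\label{sss:general}
Let $K$ be as in Theorem~\ref{thm:C}. Conjugating $K$ away from $p$ does not change the cohomology as a module for the Hecke operators at $p$. So we may assume that $K\subset\GL_2(\hat\cO_F)$. Then $K$ has a normal subgroup $K(N)$ of the kind considered in \S~\ref{sec:models}. Let $H$ be the group of the covering $X_{K(N)}\to X_K$. The correspondences at $\p$ of level $K(N)$ are $H$-equivariant. By \S~\ref{sss:cover} they are $H$-coverings of those of level $K$, since $K\cap F^\times\subset K_0(\p)$. Hence $D_\Sigma$ acts on the spectral sequence
\[
H^a\bigl(H,H^b(X_{K(N)},\Lambda)\bigr)\Longrightarrow H^{a+b}(X_K,\Lambda).
\]
For $i<|\Sigma|$, Step 1 shows that $H^i(X_K,\Lambda)$ has a filtration with $i+1$ graded pieces, each killed by $D_\Sigma$. So $D_\Sigma^{\,i+1}$ kills this group. The statement for $H^{2g-i}_c$ follows by Poincar\'e duality, as the commuting operators $D_\p$ are self-adjoint. \qed

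\section{The cohomology localised at a maximal ideal}

It remains to find a prime $p$ at which enough of the operators $D_\p$ lie outside $\m$. We return to the setting of \S~\ref{ss:results}, with $K$ any neat level.

\subsection{The vanishing theorem}

\subsubsection{}\label{sss:delta}
Let $\sigma\in\Gamma_{\tilde F}$. For $\tau\in\Gamma_\Q$, the element $\tau\sigma\tau^{-1}$ lies in $\Gamma_F$, and its conjugacy class there depends only on the coset $\Gamma_F\tau$. There are $g$ such cosets. Let $\delta(\sigma)$ be the number of them for which the eigenvalues of $\rhom(\tau\sigma\tau^{-1})$ have ratio $\chi(\sigma)^{\pm1}$.

Suppose that $p\neq\ell$ splits completely in $F$, and let $\sigma_p\in\Gamma_\Q$ be a Frobenius element at a place $\mathfrak P$ of $\bar\Q$ above $p$. Then $\sigma_p\in\Gamma_{\tilde F}$ and $\chi(\sigma_p)=p^{-1}$. The map $\Gamma_F\tau\mapsto\p=\tau(\mathfrak P)|_F$ is a bijection onto $\Sigma_p$, and $\tau\sigma_p\tau^{-1}$ is a Frobenius element at $\p$. Therefore
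\begin{equation}\label{eq:delta}
\delta(\sigma_p)\leq\delta_p(\m),
\end{equation}
with equality if $\rhom$ is unramified above $p$.

\begin{thm}\label{thm:main}
Let $\sigma\in\Gamma_{\tilde F}$. Then $H^i(X_K,\F_\ell)_\m=0$ for $i<g-\delta(\sigma)$, and $H^i_c(X_K,\F_\ell)_\m=0$ for $i>g+\delta(\sigma)$.
\end{thm}

\begin{proof}
Choose a finite Galois extension $L/\Q$ containing $\tilde F(\zeta_\ell)$ such that $\rhom$ is trivial on $\Gamma_L$. By Chebotarev's theorem, infinitely many primes $p$ are unramified in $L$ and have a Frobenius element $\sigma_p$ which agrees with $\sigma$ on $L$. They split completely in $F$. Choose such a $p$ which is odd, and such that every $\p\mid p$ lies outside $S$ and satisfies \eqref{eq:attached}. Then $\delta_p(\m)=\delta(\sigma_p)=\delta(\sigma)$. So the set $\Sigma\subset\Sigma_p$ of primes where $\rhom$ is generic has $g-\delta(\sigma)$ elements.

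Let $\alpha,\beta$ be the eigenvalues of $\rhom(\Frob_\p)$. Modulo $\m$ we have $T_\p=\alpha+\beta$ and $pS_\p=\alpha\beta$, whence
\[
D_\p\equiv\frac{p(\alpha+\beta)^2}{\alpha\beta}-(p+1)^2
=-\Bigl(p-\frac{\alpha}{\beta}\Bigr)\Bigl(p-\frac{\beta}{\alpha}\Bigr)\pmod{\m}.
\]
This is non-zero for $\p\in\Sigma$. So $D_\Sigma$ is invertible on every $\T$-module localised at $\m$. By Theorem~\ref{thm:C} it is nilpotent on the groups in the statement, and these are therefore zero.
\end{proof}

\begin{cor}\label{cor:B}
Theorem~\ref{thm:B} holds.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\sigma_p$, and use \eqref{eq:delta} and Lemma~\ref{lem:boundary}.
\end{proof}

\subsection{Non-solvable image}

The last lemma is a form of \cite[Lemma 7.1.8]{CT}, which adapts \cite[Lemma 2.3]{AN}. We keep their idea of taking a diagonal element in a power of a simple group.

\begin{lem}\label{lem:group}
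Suppose that $\ell>2$, that $\rhom$ has non-solvable image, and that $\det\rhom(c)=-1$ for a complex conjugation $c$. Then $\delta(\sigma)=0$ for some $\sigma\in\Gamma_{\tilde F}$.
\end{lem}

\begin{proof}
Let $r:\Gamma_F\to\PGL_2(\bar\F_\ell)$ be the projectivisation of $\rhom$. Its image is not solvable. By Dickson's classification \cite[Theorem 2.47(b)]{DDT}, it is isomorphic to $A_5$, $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$, with $q\geq5$ a power of $\ell$. In particular it has no non-trivial abelian normal subgroup.

Let $L$ be the normal closure over $\Q$ of the fixed field of $\ker r$, and put $\mathcal G=\Gal(L/\Q)$. We view $r$ as a homomorphism on $\Gal(L/F)$. By the choice of $L$, its kernel contains no non-trivial normal subgroup of $\mathcal G$. The element $c$ fixes the totally real field $\tilde F$, and $r(c)\neq1$ because $\rhom(c)$ has the distinct eigenvalues $1$ and $-1$. So $\Gal(L/\tilde F)$ is non-trivial, and it contains a minimal non-trivial normal subgroup $P$ of $\mathcal G$. Such a subgroup is a power $Q^e$ of a simple group $Q$. As $r(P)$ is a non-trivial normal subgroup of the image of $r$, the group $Q$ is not abelian.

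In particular $Q$ is not an $\ell$-group. Choose $s\in Q$ of prime order different from $\ell$, and put $\sigma_0=(s,\dots,s)\in P$. For $\tau\in\mathcal G$, the kernel of $y\mapsto r(\tau y\tau^{-1})$ on $P$ is a proper normal subgroup of $Q^e$. It is thus a product of some, but not all, of the factors, and it does not contain $\sigma_0$. Hence $r(\tau\sigma_0\tau^{-1})$ has prime order different from $\ell$. A matrix with a repeated eigenvalue has order $1$ or $\ell$ in $\PGL_2(\bar\F_\ell)$. So the eigenvalue ratio of $r(\tau\sigma_0\tau^{-1})$ is not $1$.

Since $P$ is perfect, we can lift $\sigma_0$ to a product of commutators $\sigma\in\Gamma_\Q$. Then $\sigma\in\Gamma_{\tilde F}$ and $\chi(\sigma)=1$, so $\delta(\sigma)=0$.
\end{proof}

\begin{cor}\label{cor:A}
Theorem~\ref{thm:A} holds.
\end{cor}

\begin{proof}
A two-dimensional representation with non-solvable image is irreducible. So Lemma~\ref{lem:boundary} identifies $H^i_c(X_K,\F_\ell)_\m$ with $H^i(X_K,\F_\ell)_\m$. We may assume that these groups are not all zero. Lemmas~\ref{lem:odd} and~\ref{lem:group} then provide $\sigma$ with $\delta(\sigma)=0$, and Theorem~\ref{thm:main} gives the vanishing for $i\neq g$.
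\end{proof}

\end{document}
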